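\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bbL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\gG}{\Gamma}
\newcommand{\z}{\mathtt z}
\newcommand{\n}{\mathsf n}
\newcommand{\s}{\mathfrak s}
\newcommand{\U}{\mathsf U}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\lar}{\vartriangleleft}
\newcommand{\rar}{\vartriangleright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Critical Lyapunov exponent for every centered disorder]{The critical Lyapunov exponent of the random field Ising transfer matrix, for every centered disorder}
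\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the behavior of the top Lyapunov exponent of the random field Ising transfer matrices when the interaction $\gG$ diverges, assuming only that the field is integrable, centered and nontrivial. The exponent is the integral from $2\gG-\s+o(1)$ to infinity of a product of two gambler's ruin probabilities, with $\s$ an explicit constant. If the field has a moment of order $\xi\ge1$, the $o(1)$ is $O(\gG^{1-\xi})$, a regularity condition being needed only for $\xi>2$. The power $1-\xi$ is optimal for every $\xi$. This contains the theorem of Collin, Giacomin, Greenblatt and Hu, which requires $\xi>5$, and it covers infinite variance: we obtain the order of the Lyapunov exponent for every law, and its exact asymptotics in the stable domains of attraction. The proof compares the projective Markov chain with a random walk between two hard walls, through an exact identity based on the Wiener--Hopf factorization.

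\bigskip
\noindent\emph{AMS subject classification (2020 MSC)}: 60K37, 82B44, 37H15, 60G50
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $\z,\z_1,\z_2,\dots$ be IID real random variables with law $\zeta$. For $\gG>0$ put
\begin{equation}
\mathbf M_j:=\begin{pmatrix}1&e^{-\gG}\\ e^{-\gG+\z_j}&e^{\z_j}\end{pmatrix},
\qquad
\cL(\gG):=\lim_{n\to\infty}\frac1n\E\log\|\mathbf M_1\cdots\mathbf M_n\| .
\end{equation}
Up to the additive term $\gG/2$, $\cL(\gG)$ is the free energy density of the Ising chain with coupling $\gG/2$ and centered external field $(-\z_j/2)$. We study the limit $\gG\to\infty$, and our only standing assumption is criticality:
\begin{equation}\label{eq:crit}
\z\in\bbL^1,\qquad \E[\z]=0,\qquad \p(\z=0)<1 .
\end{equation}
The random walk $S_n:=\z_1+\dots+\z_n$, $S_0=0$, then oscillates.

\subsection{The main result}
Collin, Giacomin, Greenblatt and Hu established the following.

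\begin{theorem}[{\cite[Theorem 1.2]{CGGH}}]\label{th:old}
Suppose that $S_n$ has a density for some $n$, and that $\z\in\bbL^\xi$ with $\xi>5$. Then, for some $\kappa_1>0$ and $\kappa_2\in\R$,
\begin{equation}\label{eq:old}
\cL(\gG)=\frac{\kappa_1}{\gG+\kappa_2}+O\big(\gG^{4-\xi}\big).
\end{equation}
The error is exponentially small if $|\z|$ has an exponential moment.
\end{theorem}

Since $4\kappa_1$ is the variance of $\z$, a statement valid under \eqref{eq:crit} alone must take another form. For $M>0$, and counting only positive times, set
\begin{equation}\label{eq:defell}
\begin{split}
\n(M)&:=\p\big(S\text{ enters }[M,\infty)\text{ before }(-\infty,0]\big)\,
\p\big(S\text{ enters }(-\infty,-M]\text{ before }(0,\infty)\big),\\
\ell(M)&:=\int_M^\infty\n(x)\,\dd x .
\end{split}
\end{equation}
Let $T:=\inf\{n:S_n>0\}$ and let $(H_k,\eta_k)_{k\ge1}$ be IID copies of $(S_T,\sum_{0\le n<T}e^{S_n})$. Independently, let $\eta_0:=\sum_{n\ge0}e^{S_n^\downarrow}$, where $S^\downarrow$ is the walk conditioned to stay nonpositive (see Section~\ref{sec:edge}). Define
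\begin{equation}\label{eq:defs}
s_+:=\E\log\Big(\eta_0+\sum_{k\ge1}\eta_k\,e^{-H_1-\dots-H_k}\Big),\qquad \s:=s_++s_-,
\end{equation}
where $s_-$ is the same quantity for $-\z$. We say that $\zeta$ is \emph{spread out} if the law of some $S_n$ has a nonzero absolutely continuous part.

\begin{theorem}\label{th:main}
For every law satisfying \eqref{eq:crit}, $\ell$ and $\s$ are finite and, for large $\gG$,
\begin{equation}\label{eq:main}
\cL(\gG)=\ell\big(2\gG-\s+r(\gG)\big)\qquad\text{with}\qquad\lim_{\gG\to\infty}r(\gG)=0 .
\end{equation}
Moreover:
\begin{enumerate}[leftmargin=0.9cm]
\item $r(\gG)=O(\gG^{1-\xi})$ if $\z\in\bbL^\xi$ with $\xi\in(1,2]$;
\item $r(\gG)=O(\gG^{1-\xi})$ if $\z\in\bbL^\xi$ with $\xi>2$ and $\zeta$ is spread out;
\item $r(\gG)=O(e^{-c\gG})$ for some $c>0$ if $|\z|$ has an exponential moment and $\zeta$ is spread out.
\end{enumerate}
\end{theorem}

When the variance is finite, $\n(M)$ is of order $M^{-2}$. Part (2) then reads
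\[
\cL(\gG)=\ell(2\gG-\s)+O\big(\gG^{-1-\xi}\big),
\]
an error smaller by five powers of $\gG$ than the one in \eqref{eq:old}. Expanding $\ell$ gives back Theorem~\ref{th:old}, under weaker hypotheses and with a smaller error (Appendix~\ref{app}). Neither the power $1-\xi$ nor the threshold $\xi=2$ for the regularity condition can be improved.

\begin{theorem}\label{th:opt}
\begin{enumerate}[leftmargin=0.9cm]
\item For every $\xi\ge1$ and $\kappa'>\xi-1$ there is a centered $\z\in\bbL^\xi$, with a density, for which $r(\gG)$ is not $O(\gG^{-\kappa'})$.
\item If $\p(\z=\pm1)=1/2$, then $r(\gG)$ is not $o(1/\gG)$.
\end{enumerate}
\end{theorem}

It is pointed out in \cite[Section 1.2]{CGGH} that the scale $1/\gG$ should change when $\z\notin\bbL^2$. The next result says how. Here $x^\pm$ are the positive and negative parts of $x$, and $\mathrm B$ is Euler's Beta function.

\begin{theorem}\label{th:heavy}
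\begin{enumerate}[leftmargin=0.9cm]
\item For every law satisfying \eqref{eq:crit},
\[
\frac13+o(1)\ \le\ \frac{2\gG\,\cL(\gG)}{\int_0^{2\gG}\E[(|\z|-t)^+]\,\dd t}\ \le\ 1+o(1).
\]
So $\cL(\gG)$ is of order $\E[\min(|\z|,\z^2/\gG)]$, and $\gG\cL(\gG)\to\infty$ whenever $\z\notin\bbL^2$.
\item If $x\mapsto\E[\z^2;|\z|\le x]$ is slowly varying, then $\cL(\gG)\sim\E[\z^2;|\z|\le\gG]/(4\gG)$.
\item Let $\p(|\z|>x)$ be regularly varying of index $-\alpha$, with $\p(\pm\z>x)/\p(|\z|>x)\to c_\pm$. If $\alpha\in(1,2)$ and $\alpha_\pm:=\alpha\lim_n\p(\pm S_n>0)$, then
\[
\cL(\gG)\sim\frac{2^{1-\alpha}\,\pi}{(\alpha-1)\,\mathrm B(\alpha_+,\alpha_-)\,(\sin\pi\alpha_++\sin\pi\alpha_-)}\ \gG\,\p(|\z|>\gG).
\]
If $\alpha=1$, then $\cL(\gG)\sim\max(c_+,c_-)\,\E[|\z|;|\z|>\gG]$.
\item If $\zeta$ is itself stable, with $\alpha\in(1,2)$ and $c_\pm>0$, then for some $\kappa_1>0$ and $\kappa_2\in\R$
\[
\cL(\gG)=\frac{\kappa_1}{(\gG+\kappa_2)^{\alpha-1}}+o\big(\gG^{-\alpha}\big).
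\]
\end{enumerate}
\end{theorem}

\subsection{Background and earlier work}
The singular behavior of $\cL$ was analyzed, off criticality, by Derrida and Hilhorst \cite{DH}. Formula \eqref{eq:old} was first proven by Giacomin and Greenblatt \cite{GG}, for H\"older densities with exponential tails. Both \cite{GG} and \cite{CGGH} build an approximate invariant probability by gluing two infinite measures, and then use a contraction estimate. The equivalence $\cL(\gG)\sim\mathrm{var}(\z)/(4\gG)$ was obtained without regularity in \cite{C1}, for $\xi>(3+\sqrt5)/2$, and in \cite{DSS}, for bounded disorder and more general matrices. For the related random hopping chain, the effect of an infinite variance is discussed in the physics paper \cite{KB}.

The work closest to ours is that of Collin \cite{C2}. Assuming $\z\in\bbL^2$, it compares the free energy with the maximal energy density, which is our $\ell(2\gG)$, and identifies their difference up to $o(\gG^{-2})$. In our notation this is the statement $r(\gG)\to0$ for finite variance, without a rate. The idea of this comparison is due to Collin, and so are the expression of the constant through the conditioned walk and the resulting value of $\kappa_2$. What is new in Theorem~\ref{th:main} is the removal of the variance assumption and the optimal rate for every $\xi$.

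In queueing theory $\ell(M)$ is the loss rate of a buffer of size $M$. The identity \eqref{eq:quad} below is the random walk version of a formula of Asmussen and Pihlsg\aa rd \cite{AP}. For L\'evy processes with finite variance or with $\alpha\in(1,2)$, the leading order of the loss rate was found by Andersen and Asmussen \cite{AA}. Our computation of the leading order of $\ell$ in those cases follows their route.

The proof of Theorem~\ref{th:main} uses neither the gluing of \cite{GG,CGGH} nor the analysis of spin configurations of \cite{C2}. The projective chain is a random walk between two soft walls. An exact identity expresses the effect of replacing them by hard walls, placed wherever we like, as a sum of two terms, each localized at one wall. We then show that the main part of each term vanishes when the position of the hard wall is averaged against a suitable signed density. The means of these two densities are $s_-$ and $s_+$. No scaling limit enters the argument, which is why it applies to every law.

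\subsection{Plan of the paper}
Section~\ref{sec:tools} collects the tools and proves the identity. In Section~\ref{sec:proof} we state three propositions and deduce Theorem~\ref{th:main} from them. They are proven in Sections~\ref{sec:edge} and~\ref{sec:wall}. Theorems~\ref{th:opt} and~\ref{th:heavy} are proven in Sections~\ref{sec:opt} and~\ref{sec:heavy}.

\section{Tools from fluctuation theory and from Furstenberg theory}\label{sec:tools}

We write $L:=2\gG$ and $\la f,g\ra:=\int_\R fg\,\dd x$. The constants $c,C>0$ depend only on $\zeta$ and on the parameter $\epsilon$, when present. A bound containing $\epsilon$ is claimed for every $\epsilon\in(0,1/8)$. Hence several factors $e^{\epsilon|y|}$ on its right-hand side can be merged into one, provided the left-hand side does not contain $\epsilon$.

\subsection{Exit probabilities}
For $M\ge0$ let $f^M_\pm(y)$ be the probability that $(y\pm S_n)_{n\ge0}$ enters $[M,\infty)$ before $(-\infty,0)$. This function of $y$ is nondecreasing, equal to $0$ for $y<0$ and to $1$ for $y\ge M$. Set
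\[
p_\pm(M):=f_\pm^M(0),\qquad\varpi(M):=p_+(M)+p_-(M).
\]
These functions are positive and nonincreasing, and they tend to $0$. Let $\tau:=\inf\{n\ge1:S_n\le0\}$ and $c_0:=\p(S_\tau<0)>0$. By time reversal, $c_0$ is the same for $-S$. Let $p_+^\circ(M)$ be the probability that $S$ enters $[M,\infty)$ before time $\tau$, so that $\n=p_+^\circ p_-$.

\begin{lemma}\label{lem:exit}
For $M,M'>0$ and $y\ge0$,
\begin{gather}
f_\pm^M(y)\le Ce^{\epsilon y}p_\pm(M),\qquad c_0\le\frac{p_+^\circ(M)}{p_+(M)}\le c_0+p_+(M),\label{eq:fbound}\\
\Big|\frac{p_\pm(M')}{p_\pm(M)}-1\Big|+\Big|\frac{\n(M')}{\n(M)}-1\Big|\le C\varpi(M)\,e^{\epsilon|M'-M|}.\label{eq:ratio}
\end{gather}
In particular $p_\pm$ and $\n$ decay more slowly than any exponential.
\end{lemma}

\begin{proof}
The strong Markov property and monotonicity give
\begin{equation}\label{eq:super}
p_\pm(M)\ge p_\pm(y)f_\pm^M(y).
\end{equation}
Moreover $1-f_\pm^{M+y}(M)\le f_\mp^{M+y}(y)$, by inclusion of events. Using \eqref{eq:super} twice,
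\begin{equation}\label{eq:ratio0}
0\le1-\frac{p_\pm(M+y)}{p_\pm(M)}\le f_\mp^{M+y}(y)\le\frac{p_\mp(M+y)}{p_\mp(y)} .
\end{equation}
So $p_\pm(M+1)/p_\pm(M)\to1$, and therefore $p_\pm(M)\le Ce^{\epsilon y}p_\pm(M+y)$ for all $M,y\ge0$. In particular $1/p_\pm(y)\le Ce^{\epsilon y}$. The bounds on $f^M_\pm$ and on $p_\pm(M')/p_\pm(M)$ now follow from \eqref{eq:super} and \eqref{eq:ratio0}. Next, by the Markov property at time $\tau$,
\[
p_+(M)=p_+^\circ(M)+\p\big(S_\tau=0,\ \max\nolimits_{n\le\tau}S_n<M\big)\,p_+(M),
\]
and the probability in this formula lies between $1-c_0-p_+(M)$ and $1-c_0$. This completes \eqref{eq:fbound}, and the bound on $\n(M')/\n(M)$ follows.
\end{proof}

\subsection{The Wiener--Hopf factorization}
Let $H_\pm$ be the first strict ascending ladder height of $\pm S$. Let $U_\pm$ be its renewal measure, unit atom at $0$ included, and $U_\pm(x):=U_\pm((-\infty,x])$. Recall that $\sup_xU_\pm([x,x+1])<\infty$. We use the operators
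\[
Pf(x):=\E f(x+\z),\qquad D_\pm f(x):=f(x)-\E f(x-H_\pm),\qquad\U_\pm f(x):=\int f(x-t)\,U_\pm(\dd t),
\]
and their adjoints $P^*,D_\pm^*,\U_\pm^*$, obtained by changing the sign of the translation. The factorization $1-\E e^{it\z}=c_0(1-\E e^{itH_+})(1-\E e^{-itH_-})$ and the duality lemma \cite[Ch.~XII and XVIII]{F} read
\begin{gather}
I-P^*=c_0D_-^*D_+,\qquad I-P=c_0D_+^*D_-,\label{eq:WH}\\
U_\pm(\dd t)=\sum_{n\ge0}\p(\pm S_1>0,\dots,\pm S_n>0,\ \pm S_n\in\dd t).\label{eq:dual}
\end{gather}
With weak inequalities, the sum in \eqref{eq:dual} equals $c_0^{-1}U_\pm(\dd t)$. Since $D_\pm U_\pm=\ind_{[0,\infty)}$, \eqref{eq:WH} shows that $U_\mp(y\pm S_n)$, stopped when $y\pm S_n<0$, is a martingale. Hence
\begin{equation}\label{eq:mart}
f_\pm^M(y)\le U_\mp(y)/U_\mp(M).
\end{equation}

To the distribution function $F$ of a bounded variable we associate
\begin{equation}\label{eq:assoc}
\begin{gathered}
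\sigma_\lar:=(P^*F-F)^+,\qquad\sigma_\rar:=(P^*F-F)^-,\qquad\lambda(F):=\int\sigma_\lar=\int\sigma_\rar\le\E|\z|,\\
B:=D_+F,\qquad k:=c_0^{-1}\U_-^*\sigma_\lar,\qquad q:=c_0^{-1}\U_-^*\sigma_\rar .
\end{gathered}
\end{equation}
The two integrals agree because $\z$ is centered, and $k,q$ are finite because $\z\in\bbL^1$. By \eqref{eq:WH}, $c_0D_-^*B=\sigma_\rar-\sigma_\lar$. Iterating this equation and using $B(+\infty)=0$, we get
\begin{equation}\label{eq:Bqk}
B=q-k,\qquad\text{while}\qquad0\le B\le F\quad\text{and}\quad F=\U_+B .
\end{equation}

\subsection{Hard walls and the comparison identity}
The chain $v\mapsto\min(M,(v+\z)^+)$ on $[0,M]$ has a stationary law. Let $V_M$ have this law and be independent of $\z$. Its distribution function solves $P^*F=F$ on $[0,M)$, so it equals $f_-^M$ by optional stopping. This is Siegmund's duality \cite{Si}. In the same way $f_+^M$ is the stationary distribution function for the disorder $-\z$, that is, the distribution function of $M-V_M$. The number
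\[
\lambda_M:=\lambda(f_-^M)=\E(V_M+\z)^-=\E(V_M+\z-M)^+
\]
is therefore unchanged if $\z$ is replaced by $-\z$. Set
\begin{equation}\label{eq:qhat}
\rho^M:=(1-Pf_+^M)\ind_{[M,\infty)},\qquad\hat q^M:=c_0^{-1}\U_+^*\rho^M .
\end{equation}
For $y\ge M$, $\rho^M(y)$ is the probability that $y+S$ enters $(-\infty,0)$ before returning to $[M,\infty)$. It is nonincreasing on $[M,\infty)$ and its integral is $\lambda_M$.

The negative part of $Pf_+^M-f_+^M$ is $\rho^M$, and its positive part is supported in $(-\infty,0)$. So \eqref{eq:Bqk}, for the disorder $-\z$, reads $D_-f_+^M=\hat q^M-\hat k^M$, where $\hat k^M$ vanishes on $[0,\infty)$. As the left-hand side vanishes on $(-\infty,0)$,
\begin{equation}\label{eq:hard}
D_-f_+^M=\hat q^M\ind_{[0,\infty)},\qquad\hat k^M=\hat q^M\ind_{(-\infty,0)},\qquad\hat q^M(0)=p_+(M).
\end{equation}

\begin{lemma}\label{lem:id}
Let $F$ be as in \eqref{eq:assoc}, $a\in\R$, $M>0$ and $\phi:=f_+^M(\cdot-a)$. Let $\rho_\lar$ and $\rho_\rar$ be the positive and negative parts of $P\phi-\phi$. Then $\lambda(F)-\lambda_M=w_\lar+w_\rar$, where
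\[
w_\lar:=\la\sigma_\lar,\phi\ra-\la F,\rho_\lar\ra,\qquad w_\rar:=\la\sigma_\rar,1-\phi\ra-\la1-F,\rho_\rar\ra .
\]
Moreover
\begin{equation}\label{eq:w}
w_\lar=c_0\int\hat q^M(x-a)\,\theta_a(x)\,\dd x,\qquad\theta_a:=k\ind_{[a,\infty)}-B\ind_{(-\infty,a)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $V,\hat V,\z$ be independent, $V$ and $\hat V$ having distribution functions $F$ and $\phi$. By Fubini's theorem and $\E\z=0$,
\[
\la P^*F-F,\phi\ra=\E\big[V\vee\hat V-(V+\z)\vee\hat V\big]=\E\big[V\vee\hat V-V\vee(\hat V-\z)\big]=\la F,P\phi-\phi\ra .
\]
Since $\int\sigma_\rar=\lambda(F)$ and $\int\rho_\rar=\lambda_M$, this is the first claim. For the second, $\phi=\U_-D_-\phi$ and $F=\U_+B$ give $\la\sigma_\lar,\phi\ra=c_0\la k,D_-\phi\ra$ and $\la F,\rho_\lar\ra=c_0\la B,\hat k^M(\cdot-a)\ra$. Now use \eqref{eq:hard}.
\end{proof}

Set $m_\pm(t):=\E(\z^\pm-t)^+$, $A_\pm(y):=\int_0^ym_\pm$ and $A:=A_++A_-$.

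\begin{lemma}\label{lem:ell}
We have $\ell(M)=\lambda_M=\E\,m_-(V_M)=\E\,m_+(M-V_M)$, and
\begin{equation}\label{eq:quad}
M\ell(M)=\E A_-(V_M)+\E A_+(M-V_M)\ \in\ [A(M)/3,\,A(M)] .
\end{equation}
\end{lemma}

\begin{proof}
The two expressions for $\lambda_M$ restate its definition. With $x=V_M+\z$,
\[
\min(M,x^+)^2-V_M^2=2V_M\z+\big[\z^2-(x^-)^2-((x-M)^+)^2\big]-2M(x-M)^+ .
\]
Given $V_M$, the bracket has mean $2A_-(V_M)+2A_+(M-V_M)$. Taking expectations gives the equality in \eqref{eq:quad} with $\lambda_M$ in place of $\ell(M)$. The two bounds follow from $A_\pm(y)\le A_\pm(M)\le A_\pm(y)+Mm_\pm(y)$ for $y\in[0,M]$. In particular $\lambda_M\to0$.

Lemma~\ref{lem:id}, with $F=f_-^M$ and $\phi=f_+^{M+t}$, gives
\[
\lambda_M-\lambda_{M+t}=\int_M^{M+t}\big(1-P^*f_-^M(y)\big)\big(1-f_+^{M+t}(y)\big)\,\dd y .
\]
As $t\downarrow0$, uniformly in $y\in(M,M+t)$, the first factor tends to $1-P^*f_-^M(M)=p_+^\circ(M+)$ and the second to $p_-(M+)$. So $\lambda_M$ is Lipschitz with derivative $-\n(M)$ almost everywhere, and $\lambda_M=\ell(M)$.
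\end{proof}

\subsection{Soft walls: the Furstenberg formula}
Let $h(x):=\log(1+e^x)$ and $g(x):=h(x)-h(x-L)$. If directions are written as $(1,e^{x-\gG})$, then $\mathbf M_j$ acts by $x\mapsto g(x)+\z_j$. Let $X$ follow the stationary law of this chain. Furstenberg's formula (see \cite[Section 2.1]{CGGH}) is $\cL(\gG)=\E\,h(X-L)$.

\emph{From now on $V:=g(X)\in(0,L)$, $F$ is the distribution function of $V$, and the notation \eqref{eq:assoc} and \eqref{eq:w} refers to this $F$.} Then $P^*F$ is the distribution function of $X$. The map $g$ is increasing, and $g(x)-x=h(-x)-h(x-L)$ has the sign of $\gG-x$. Therefore
\[
\sigma_\lar(y)=\p(X\le y<V),\qquad\sigma_\rar(y)=\p(V\le y<X).
\]
The functions $\sigma_\lar$ and $k$ vanish on $[\gG,\infty)$, and $\sigma_\rar$ vanishes on $(-\infty,\gG]$. Moreover
\[
\cL(\gG)-\lambda(F)=\E\min\big(h(X-L),h(-X)\big)\in[0,e^{-\gG}].
\]
Placing the hard walls at $a$ and $L-a'$, Lemma~\ref{lem:id} becomes
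\begin{equation}\label{eq:key}
\cL(\gG)-\ell(M)=w_\lar+w_\rar+O(e^{-\gG}),\qquad M=L-a-a' .
\end{equation}

Since $g(L-x)=L-g(x)$, the variable $L-X$ is stationary for the disorder $-\z$. The change of variable $y\mapsto L-y$ thus turns $w_\rar$ into the quantity $w_\lar$ for $-\z$, with $a$ and $a'$ exchanged. We call this the \emph{mirror symmetry}.

\section{The proof of the main result}\label{sec:proof}

\subsection{Three estimates}
Put $\Theta(a):=\int\theta_a$. The first statement provides the density against which the position of the wall is averaged.

\begin{proposition}\label{pr:beta}
There are smooth functions $\beta_\pm:\R\to(0,1)$, independent of $\gG$ and exchanged by $\z\mapsto-\z$, such that
\begin{gather}
|\beta_\pm(x)-\ind_{[0,\infty)}(x)|+|\beta_\pm'(x)|\le Ce^{-|x|/2},\qquad\int x\beta'_\pm(x)\,\dd x=s_\pm,\label{eq:beta}\\
\int\beta_-'(a)\Theta(a)\,\dd a=\la k,\beta_-\ra-\la B,1-\beta_-\ra=O(e^{-\gG/2}).\label{eq:orth}
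\end{gather}
\end{proposition}

The second says that $\theta_a$ is small and concentrated near the wall.

\begin{proposition}\label{pr:loc}
We have $\E e^{-V/2}+\int_0^\infty e^{\epsilon y}\sigma_\lar(y)\,\dd y\le Cp_-(L)$ and, for every $a\in\R$,
\[
\int e^{\epsilon|x|}|\theta_a(x)|\,\dd x\le Ce^{2\epsilon|a|}p_-(L).
\]
\end{proposition}

The third says that $\hat q^M$ is almost constant there.

\begin{proposition}\label{pr:flat}
For $M>0$ and $x<M$ we have $|\hat q^M(x)/p_+(M)-1|\le C\varpi(M)e^{\epsilon|x|}$.
\end{proposition}

\subsection{Proof of \eqref{eq:main} and of part (1)}
Let $|a|,|a'|\le\gG/2$. If $\theta_a(x)\ne0$, then $x\le\gG$, so $x-a<M$. By Proposition~\ref{pr:flat} and \eqref{eq:ratio}, for such $x$,
\[
\hat q^M(x-a)=p_+(L)\Big(1+O\big(\varpi(L)e^{\epsilon(|x|+|a|+|a'|)}\big)\Big).
\]
We insert this in \eqref{eq:w}, with $\epsilon$ small, and use Proposition~\ref{pr:loc} and $p_+p_-\le C\n$. We treat $w_\rar$ by mirror symmetry, calling $\bar\Theta$ the mirror of $\Theta$, and we expand $\ell(M)$ by \eqref{eq:ratio}. Exponentially small terms are $O(\n(L)\varpi(L))$ by Lemma~\ref{lem:exit}. So \eqref{eq:key} becomes
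\[
\cL(\gG)-\ell(L)-(a+a')\n(L)=c_0p_+(L)\Theta(a)+c_0p_-(L)\bar\Theta(a')+O\big(\n(L)\varpi(L)e^{(|a|+|a'|)/4}\big).
\]
Multiply by $\beta_-'(a)\beta_+'(a')$ and integrate over the square $|a|,|a'|\le\gG/2$. Each explicit term is $O(e^{(|a|+|a'|)/4})$ on all of $\R^2$, so its integral can be extended to $\R^2$ at a cost $O(e^{-\gG/8})$. By Proposition~\ref{pr:beta}, and \eqref{eq:ratio} once more,
\[
\cL(\gG)=\ell(L)+\s\,\n(L)+O(\n(L)\varpi(L))=\ell(L-\s)+O(\n(L)\varpi(L)).
\]
Now $\ell$ is continuous and strictly decreasing, and $\n(L+t)\sim\n(L)$ uniformly for bounded $t$. So $r(\gG)$ is well defined for large $\gG$, and
\begin{equation}\label{eq:r}
-r(\gG)=(1+o(1))\,\frac{\cL(\gG)-\ell(L-\s)}{\n(L)}=O(\varpi(L)).
\end{equation}
This proves \eqref{eq:main}.

By duality,
\begin{equation}\label{eq:Htail}
\p(H_\pm>x)=c_0^{-1}\int\p(\pm\z>x+t)\,U_\mp(\dd t)\le C\big(\p(|\z|>x)+\E(|\z|-x)^+\big).
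\end{equation}
So $H_\pm$ has a moment of order $\xi-1$ if $\z\in\bbL^\xi$, $\xi>1$, and an exponential moment if $|\z|$ has one. Wald's identity gives $U_\pm(L)\ge L/\E[H_\pm\wedge L]$, which is at least $cL^{\xi-1}$ for $\xi\in(1,2]$. By \eqref{eq:mart}, $\varpi(L)=O(L^{1-\xi})$, and (1) follows. \qed

\subsection{Proof of parts (2) and (3)}
We now take $a=s_-$ and $a'=s_+$, so $M=L-\s$. The function $\chi_-:=\ind_{[s_-,\infty)}-\beta_-$ is $O(e^{-|x|/2})$ and has integral zero, by \eqref{eq:beta}. By \eqref{eq:orth} and \eqref{eq:Bqk},
\[
\Theta(a)=\la k+B,\chi_-\ra+O(e^{-\gG/2})=c_0^{-1}\la\sigma_\rar,\U_-\chi_-\ra+O(e^{-\gG/2}).
\]
Hence, for every law,
\begin{equation}\label{eq:sharp}
w_\lar=c_0\int\big(\hat q^M(x-a)-\hat q^M(0)\big)\theta_a(x)\,\dd x+p_+(M)\la\sigma_\rar,\U_-\chi_-\ra+O(e^{-\gG/2}).
\end{equation}
Both terms involve a renewal measure convolved with a measure of total mass zero, far from the origin. To bound them we use the following coupling theorem (\cite[Ch.~III]{Li}, \cite{Th}; see also \cite[Section VII.2]{As}).

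\smallskip
\emph{Consider two renewal processes with the same spread out inter-arrival law. Suppose that this law and the two delays have a finite moment of order $\kappa\ge1$ (respectively, an exponential moment). Then the processes can be coupled so that they coincide after a time with a finite moment of order $\kappa$ (respectively, an exponential moment).}
\smallskip

If $\zeta$ is spread out, some $S_n$ has an absolutely continuous part on $(0,\infty)$. By the Spitzer--Baxter identity \cite[Section XVIII.3]{F},
\begin{equation}\label{eq:SB}
\sum_{k\ge1}\frac1k\,\p(H_1+\dots+H_k\in\dd x)=\sum_{n\ge1}\frac1n\,\p(S_n\in\dd x)\qquad\text{on }(0,\infty),
\end{equation}
the law of $H_+$ is then spread out, and likewise that of $H_-$. Let $\mathbf e$ be the standard exponential law and $\nu_\pm:=U_\pm-U_\pm*\mathbf e$. The mean number of renewals in a subset of $[y,y+1]$ is the expectation of a function, bounded by $U_\pm(1)$, of the first renewal in $[y,\infty)$. So \eqref{eq:Htail} and the coupling theorem, with delay laws $\delta_0$ and $\mathbf e$, give
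\[
|\nu_\pm|([y,y+1])\le C\omega(y),\qquad y\ge0 .
\]
Here $\omega(y):=(1+y)^{1-\xi}$ in case (2), and $\omega(y):=e^{-cy}$ in case (3), with $c$ allowed to decrease from line to line. Laplace transforms show that $U_\pm=\nu_\pm+\nu_\pm([0,x])\,\dd x$. Hence, if $\mu$ is a signed measure with exponential tails and total mass zero,
\begin{equation}\label{eq:Umu}
U_\pm*\mu=\nu_\pm*\big(\mu+\mu((-\infty,x])\,\dd x\big).
\end{equation}

Taking $\mu=\chi_-\dd x$ gives $|\U_-\chi_-|\le C\omega(\gG)$ on $[\gG,\infty)$. The second term of \eqref{eq:sharp} is thus $O(p_+(M)\cL(\gG)\omega(\gG))$.

For the first term, $\theta_a$ is supported in $[0,\gG]$. For $t\in[-a,\gG]$ take $\mu=\delta_t-\delta_0$. The measure in parentheses in \eqref{eq:Umu} is then carried by $(-\infty,\gG]$ and has total variation at most $2+|t|$. Since $\rho^M$ is nonincreasing on $[M,\infty)$,
\[
c_0|\hat q^M(t)-\hat q^M(0)|=\Big|\int\rho^M\,\dd(U_+*\mu)\Big|\le C(2+|t|)\,\omega(\gG)\sum_{j\ge0}\rho^M(M+j).
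\]
The sum is at most $\rho^M(M)+\ell(M)\le p_-(M)+\ell(M)$. By Proposition~\ref{pr:loc}, the first term of \eqref{eq:sharp} is $O\big(p_-(L)(p_-(M)+\ell(M))\,\omega(\gG)\big)$.

The variance is finite, so $\ell(L)$ is of order $1/L$ by \eqref{eq:quad}. As $\n$ is monotone, $\n(L)$ is of order $L^{-2}$. We have already seen that $\varpi(L)=O(1/L)$, and $\cL(\gG)=O(1/L)$ by \eqref{eq:main}. Therefore $w_\lar=O(\n(L)\omega(\gG))$, and the same holds for $w_\rar$. We conclude by \eqref{eq:key} and \eqref{eq:r}. \qed

\section{The invariant measure at one wall}\label{sec:edge}

This section proves Proposition~\ref{pr:beta}. We construct $\beta_+$; the function $\beta_-$ is obtained by replacing $\z$ with $-\z$. The path measure of Step 1 is a random walk analogue of the $\sigma$-finite measures of \cite{NRY}. The chain $(J_k)$ of Step 2 is a variant of the one in \cite[Section 4]{CGGH}.

\subsection{Step 1: a shift invariant path measure}
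Let $\bar S_n:=\max_{0\le j\le n}S_j$, and let $\mathcal E$ denote an event depending on the first $n$ steps. The conditioned walk is defined by $\p(S^\downarrow\in\mathcal E)=\E[U_+(-S_n);\mathcal E,\bar S_n=0]$. Let $\cW_k$ be the law of the path that follows $S$ up to its $k$-th strict ascending ladder time $T_k$, with $T_0=0$, and then has the increments of an independent $S^\downarrow$. Put $\cW:=\sum_{k\ge0}\cW_k$. For every $y$,
\begin{equation}\label{eq:W}
\cW(\mathcal E,\ \sup S\le y)=\E\big[U_+(y-S_n);\ \mathcal E,\ \bar S_n\le y\big].
\end{equation}
Indeed, the paths with $T_k\le n$ contribute the weight $U_+(\bar S_n-S_n)$. Those with $T_k>n$ contribute the mean number of later ladder heights in $(\bar S_n,y]$, which is $U_+(y-S_n)-U_+(\bar S_n-S_n)$.

Comparing \eqref{eq:W} at times $n$ and $n+1$ shows that, under $\cW$, the pair formed by the first step and the shifted path is distributed according to $\zeta\otimes\cW$. The variable $Y:=\log\sum_{n\ge0}e^{S_n}$ equals $h(S_1+Y')$, where $Y'$ is computed on the shifted path. So $G(y):=\cW(Y\le y)\le U_+(y)$ satisfies
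\begin{equation}\label{eq:Ginv}
G\circ h=P^*G .
\end{equation}

\subsection{Step 2: the function $\beta_+$}
Define $J_0:=\log\eta_0$ and $J_k:=\log(\eta_k+e^{H_k+J_{k-1}})$. Numbering the $k$ ladder excursions backwards, we see that $Y$ has the law of $J_k$ under $\cW_k$. Hence $G(y)=\sum_k\p(J_k\le y)$ and $D_+G=\ind_{[0,\infty)}-b$, where
\[
b(y):=\p(0\le y<J_0)+\sum_{k\ge1}\p(H_k+J_{k-1}\le y<J_k).
\]
Using $J_{k-1}\ge H_1+\dots+H_{k-1}$ and $2(\sqrt{x+\eta}-\sqrt x)\le\eta/\sqrt x$, we find
\[
\int e^{y/2}b(y)\,\dd y\le2\E\sqrt{\eta_0}+\E[\eta_1]\sum_{k\ge0}\big(\E e^{-H_+/2}\big)^k .
\]
This is finite because, by duality, $c_0\E\eta_1=\int e^{-t}U_-(\dd t)$ and $c_0\E\eta_0=\int e^{-t}U_+(t)U_-(\dd t)$. By monotone convergence,
\[
\int b=\lim_{k\to\infty}\E[J_k-H_1-\dots-H_k]=s_+ .
\]

The function $h''$ is an even probability density, and $|h'''(x)|\le h''(x)\le e^{-|x|}$. We set
\[
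\beta_+:=h''*D_+G=h'-h''*b .
\]
Then \eqref{eq:beta} holds. Also $0<\beta_+<1$, because $b\ge0$ and $D_+G$ is nonnegative and not almost everywhere zero.

\subsection{Step 3: a pointwise identity}
Let $\psi_+:=\U_+\beta_+=h''*G$, that is, $\psi_+(x)=\int h'(x-v)\,\dd G(v)$. We have
\[
h'(x-h(y))=\frac{e^x}{1+e^x+e^y}=h'(x)\,h'(h(x)-y),
\]
so \eqref{eq:Ginv} gives $\psi_+=h'\cdot(P^*\psi_+)\circ h$.

We now pass to $-\z$. The function $\psi:=\U_-\beta_-$ satisfies $\psi=h'\cdot(P\psi)\circ h$ and $0\le\psi(x)\le C(1+x^+)$. By \eqref{eq:WH}, $\varrho:=P\psi-\psi$ equals $c_0D_+^*(1-\beta_-)$, so $|\varrho(x)|\le C\min(1,e^{-x/2})$. It follows that
\begin{equation}\label{eq:point}
\int_x^{h(x)}\psi-\int_{h(x)}^\infty\varrho=0\qquad\text{for every }x\in\R .
\end{equation}
Indeed, the left-hand side tends to $0$ at $+\infty$ and its derivative is $h'\cdot(P\psi)\circ h-\psi=0$.

\subsection{Step 4: proof of \eqref{eq:orth}}
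The first equality is Fubini's theorem, justified by Proposition~\ref{pr:loc}. Next,
\[
c_0\la k,\beta_-\ra-c_0\la B,1-\beta_-\ra=\la\sigma_\lar,\psi\ra-\la F,\varrho\ra=\E\Big[\ind_{\{X<\gG\}}\int_X^V\psi-\int_V^\infty\varrho\Big].
\]
On $\{X<\gG\}$ we have $0\le h(X)-V\le e^{-\gG}$, so the bracket is $O(\gG e^{-\gG})$ by \eqref{eq:point}. On $\{X\ge\gG\}$ we have $V\ge\gG$, so it is $O(e^{-\gG/2})$. \qed

\section{Estimates near a wall: proofs}\label{sec:wall}

\subsection{Proof of Proposition~\ref{pr:loc}}
If $X\ge0$, then $V-X\le e^{-X}\le2e^{-V}$. If $X<0$, then $V\le\log2$. Hence
\begin{equation}\label{eq:sig}
\int_a^\infty e^{\epsilon|y|}\sigma_\lar(y)\,\dd y\le Ce^{\epsilon|a|}\,\E e^{-V/2},\qquad\int_0^Le^{\epsilon(L-y)}\sigma_\rar(y)\,\dd y\le C,
\end{equation}
where the second bound follows from the first, with $a=0$, by mirror symmetry. We claim that
\begin{equation}\label{eq:apriori}
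F(t)\le Ce^{\epsilon t}p_-(L),\qquad t\ge0 .
\end{equation}
For $t\ge L-2$ this follows from Lemma~\ref{lem:exit}, so let $t<L-2$. Iterating $F\le P^*F+\sigma_\rar$ up to the exit time $T'$ of $y-S$ from $[0,L)$ gives
\[
F(y)\le f_-^L(y)+\E\sum_{n<T'}\sigma_\rar(y-S_n).
\]
Integrate over $y\in[t,t+1)$. In the $n$-th term set $x=y-S_n$ and reverse the order of the steps. We obtain
\[
F(t)\le f_-^L(t+1)+\int_0^L\sigma_\rar(x)\,N_t(x)\,\dd x,
\]
where $N_t(x)$ is the mean number of visits of $x+S$ to $[t,t+1)$ before it leaves $[0,L)$.

The probability of at least one visit is at most $f_-^{L-t-1}(L-x)$. From the first visit on, cut the path at its strict descending ladder times. On average at most $U_-(t+1)$ pieces begin before the walk becomes negative. By duality, each piece makes on average at most $c_0^{-1}\sup_yU_+([y,y+1])$ visits. By Lemma~\ref{lem:exit}, therefore, $N_t(x)\le Ce^{\epsilon t}e^{\epsilon(L-x)}p_-(L)$. Now \eqref{eq:apriori} follows from \eqref{eq:fbound} and the second bound in \eqref{eq:sig}.

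By \eqref{eq:apriori}, $\E e^{-V/2}\le Cp_-(L)$. With \eqref{eq:sig}, this gives the first claim of the proposition. It also gives
\[
\int_a^\infty e^{\epsilon|x|}k(x)\,\dd x=c_0^{-1}\int_a^\infty\sigma_\lar(y)\int_{[0,y-a]}e^{\epsilon|y-t|}U_-(\dd t)\,\dd y\le Ce^{2\epsilon|a|}p_-(L),
\]
because the inner integral is at most $C(e^{\epsilon|y|}+e^{\epsilon|a|})$. The same bound holds for $\int_{-\infty}^ae^{\epsilon|x|}B(x)\,\dd x$, by $B\le F$ and \eqref{eq:apriori}. \qed

\subsection{Proof of Proposition~\ref{pr:flat}}
By \eqref{eq:dual} and \eqref{eq:qhat}, $c_0\hat q^M(x)=\E\,\mathcal N$. Here $\mathcal N$ is the number of times $n<\tau$ at which $x+S_n\ge M$ and after which $x+S$ enters $(-\infty,0)$ before returning to $[M,\infty)$. It vanishes outside the event $\mathcal E$ that $x+S$ reaches $[M,\infty)$ before $\tau$, and $\p(\mathcal E)=p_+^\circ(M-x)$.

Suppose $x\ge0$. Then $x+S$ is nonnegative before $\tau$, so only the last visit to $[M,\infty)$ before $\tau$ can be counted. It is counted exactly when the walk restarted from $x+S_\tau\le x$ enters $(-\infty,0)$ before $[M,\infty)$. Hence
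\begin{equation}\label{eq:qpos}
1-f_+^M(x)\le\frac{c_0\hat q^M(x)}{p_+^\circ(M-x)}\le1,\qquad0\le x<M .
\end{equation}

Suppose $x<0$. Then $x+S_\tau<0$, so $\mathcal N$ is the number of upcrossings from $(-\infty,0)$ to $[M,\infty)$ completed before $\tau$. It is at least $1$ on $\mathcal E$. Each further upcrossing has conditional probability at most $f_+^{M-x}(-x)$, and $1-f_+^{M-x}(-x)\ge p_-(|x|+1)$. Summing the geometric series,
\[
1\le\frac{c_0\hat q^M(x)}{p_+^\circ(M-x)}\le1+\frac{f_+^{M-x}(-x)}{p_-(|x|+1)} .
\]
In both cases Lemma~\ref{lem:exit} shows that the ratio is $1+O(\varpi(M)e^{\epsilon|x|})$. By the same lemma, so is $p_+^\circ(M-x)/(c_0p_+(M))$. \qed

\section{Optimality: the proof of Theorem~\ref{th:opt}}\label{sec:opt}

\subsection{A family of laws}
Let $H>0$ have a bounded nonincreasing density $\varphi$. Let $\z$ have density
\[
\varphi(x)-\int_0^\infty\varphi(x+t)e^{-t}\,\dd t\quad\text{for }x>0,\qquad(1-\E e^{-H})\,e^x\quad\text{for }x<0 .
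\]
Then $1-\E e^{it\z}=(1-\E e^{itH})\,it/(1+it)$, and $\p(\z>x)\le\varphi(x)$ for $x>0$. So $\z$ satisfies \eqref{eq:crit}, and $\z\in\bbL^\xi$ if $\E H^{\xi-1}<\infty$.

Here $c_0=1$ and, by lack of memory, $H_-$ is exponential. The factorization then shows that $H_+$ has the law of $H$. Thus $U_-=\delta_0+\ind_{(0,\infty)}\dd x$ and $U_+=\delta_0+u(x)\,\dd x$, with $u=\varphi*U_+$ bounded. The signed measure $\mu:=-\dd u=-\dd\varphi*U_+$ has uniformly bounded variation on unit intervals.

\begin{lemma}\label{lem:family}
For these laws, with $M=L-\s$,
\[
-r(\gG)=(1+o(1))\,\frac{\int K_\gG(y-M)\,\mu(\dd y)}{\int_0^\infty e^{-t}u(M+t)\,\dd t}+O(e^{-\gG/4}),\qquad c\ind_{[0,1]}(x)\le K_\gG(x)\le Ce^{-c|x|} .
\]
\end{lemma}

\begin{proof}
By lack of memory, $\rho^M(y)=\ell(M)e^{M-y}$ for $y\ge M$. So, for $x<M$,
\[
\hat q^M(x)=\ell(M)\int_0^\infty e^{-t}u(M-x+t)\,\dd t,
\]
while the mirror of $\hat q^M$ is constant there, equal to $\ell(M)$. By \eqref{eq:hard}, $p_-(M)=\ell(M)$ and $\n(M)=\ell(M)^2\int_0^\infty e^{-t}u(M+t)\,\dd t$. We apply \eqref{eq:sharp} at both walls.

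At the left wall, $\U_-\chi_-(y)=O(e^{-y/2})$, so only the first term matters. We write $\hat q^M(x-a)-\hat q^M(0)$ as an integral against $\mu$, with a kernel that has the sign of $x-a$. Since $\theta_a(x)$ has the same sign, Proposition~\ref{pr:loc} shows that this term equals $\ell(M)^2\int K(y-M)\mu(\dd y)$ with $0\le K(x)\le Ce^{-c|x|}$.

At the right wall the first term vanishes. The second is $\ell(M)\la\sigma_\lar(L-\cdot),\U_+\chi_+\ra$, where $\chi_+:=\ind_{[s_+,\infty)}-\beta_+$. Integration by parts gives $\U_+\chi_+=\chi_++K_0*\mu$, with $K_0(x):=\int_x^\infty\chi_+$. The contribution of $\chi_+$ is $O(e^{-\gG/2})$. The function $K_0$ is continuous and $O(e^{-|x|/2})$, and it is everywhere positive because $0<\beta_+<1$ and $\int\chi_+=0$.

The mass of $\sigma_\lar$ is equivalent to $\ell(M)$. Moreover $\int e^{\epsilon|y|}\sigma_\lar\le C\ell(M)$, by Proposition~\ref{pr:loc} and because $\sigma_\lar(y)\le e^y\E e^{-V}$ for $y<0$. So half of this mass lies in a fixed bounded interval. The right wall therefore contributes a term of the same form as the left one, with a kernel bounded below on $[0,1]$. We conclude by \eqref{eq:key} and \eqref{eq:r}.
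\end{proof}

\subsection{Part (1) for $\xi\ge2$}
Choose $\kappa\in(\xi-1,\kappa')$ and $\bar H(x):=\p(H>x)=(1+x)^{-\kappa}$. This law has a decreasing failure rate, so its renewal function is concave \cite{Br}. Thus $u$ decreases to $1/\E H$, and $\mu\ge0$ on $(0,\infty)$.

Suppose $r(\gG)=O(\gG^{-\kappa'})$. Lemma~\ref{lem:family} gives $u(M)-u(M+1)=O(M^{-\kappa'})$, so $\tilde u(x):=u(x)-1/\E H=O(x^{1-\kappa'})$. The identity $\int_{[0,x]}\bar H(x-y)U_+(\dd y)=1$ can be written
\[
\frac1{\E H}\int_x^\infty\bar H=\bar H(x)+\int_0^x\bar H(x-y)\,\tilde u(y)\,\dd y .
\]
Splitting the last integral at $x/2$ shows that the right-hand side is $o(x^{1-\kappa})$. The left-hand side is of order $x^{1-\kappa}$, a contradiction.

\subsection{Part (1) for $1\le\xi<2$}
Choose $\kappa\in(\xi-1,\min(1,\kappa'))$. Let $N_1=1$, $N_{j+1}=e^{N_j}$ and
\[
\varphi:=\sum_j\gamma_jN_j^{-1}\ind_{(0,N_j)},
\]
with $\gamma_j$ proportional to $N_j^{-\kappa}$. Then $\E H^{\xi-1}<\infty$.

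Fix a large $j$, and put $N:=N_j$ and $\gamma:=\sum_{i\ge j}\gamma_i\sim\gamma_j$. Write $\varphi=\varphi_0+\gamma v$, where $\varphi_0$ collects the terms $i<j$ and is supported in $[0,\log N]$. The probability density $v$ is bounded by $1/N$. On $(-\infty,2N]$ we have $\dd v=v(0+)\delta_0-\frac{\gamma_j}{\gamma N}\delta_N$.

The measure $Q:=\gamma\sum_{n\ge0}\varphi_0^{*n}$ is the law of a geometric sum. Its mean is at most $\gamma^{-1}\log N$, and $Q([N/4,\infty))\le(1-\gamma)^{N/(4\log N)}=o(N^{-2})$. We have
\[
\gamma U_+=Q+Q^{*2}*v+v*\sum_{n\ge1}Q^{*(n+2)}*v^{*n}.
\]
On $[N/2,\infty)$, the density $\varphi_0*Q$ of $Q$ has supremum and total variation $o(N^{-2})$. The last sum is bounded by $e^2/N$ on $[0,2N]$, because $\int_0^{2N}v^{*n}\le2^n/n!$. Consequently $\gamma u\le C/N$ on $[N/2,2N]$, and the measure
\[
\gamma\mu-\frac{\gamma_j}{\gamma N}\,Q^{*2}(\cdot-N)
\]
has variation $O(N^{-2})$ on each unit interval contained in $[N/2,2N]$.

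By Markov's inequality and the pigeonhole principle, there is $M\in[N,N+4\gamma^{-1}\log N]$ such that $Q^{*2}([M-N,M-N+1])\ge c\gamma/\log N$. This is much larger than $1/N$, since $\kappa<1$. For $2\gG=M+\s$, Lemma~\ref{lem:family} now gives $-r(\gG)\ge c\,\gG^{-\kappa}/\log\gG$. Letting $j\to\infty$ proves the claim.

\subsection{Part (2)}
We use a Lee--Yang type argument. Replace $e^{-\gG}$ by $t\in\mathbb C$, and let $Z_n(t)$ be the upper left entry of $\mathbf M_1\cdots\mathbf M_n$. It is a real even polynomial with $Z_n(0)=1$. If $\mathrm{Re}\,t>0$ and $\mathrm{Re}\,w\ge0$, then $1+tw\ne0$ and $\mathrm{Re}\frac{t+w}{1+tw}>0$. Applying the matrices successively to $(1,0)$, we see that $Z_n$ has no zero with $\mathrm{Re}\,t>0$.

Hence $\log Z_n(e^{-L/2})$ is a sum of terms $h(x_i-L)$ with $x_i\in\R$. Let $\Delta(L)$ be the centered second difference, with step $1/2$, of $L\mapsto\cL(L/2)$. Since $h''(x-1/2)\ge e^{-1/2}h''(x)$ and $n^{-1}\log Z_n\to\cL$ almost surely, we get $\Delta(L+1/2)\ge e^{-1/2}\Delta(L)$.

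For the simple walk, $\n=1/(2j(j+1))$ on $(j-1,j]$. If $r(\gG)=o(1/\gG)$, then $\cL(L/2)=\ell(L-\s)+o(L^{-3})$. For integers $j\to\infty$ this gives $\Delta(j+\s)\sim1/(2j^3)$ and $\Delta(j+\s+1/2)=o(j^{-3})$, a contradiction. \qed

\section{Infinite variance: the proof of Theorem~\ref{th:heavy}}\label{sec:heavy}

\subsection{The leading order}
By \eqref{eq:ratio}, $\n(L)=o(\ell(L))$. So Theorem~\ref{th:main} gives $\cL(\gG)\sim\ell(2\gG)$, and (1) follows from \eqref{eq:quad}.

Suppose that $\z$ is attracted to a stable law of index $\alpha\in(1,2]$, with $\alpha_\pm=1$ if $\alpha=2$. We use Rogozin's solution of the two-sided exit problem (\cite{Ro}, see also \cite{KP}): the limit process started at $x$ leaves $(0,1)$ upwards with probability given by the $\mathrm{Beta}(\alpha_-,\alpha_+)$ distribution function at $x$, and $f_+^M(xM)$ converges to this probability. Hence $V_M/M$ converges in law to a variable $W$ with law $\mathrm{Beta}(\alpha_+,\alpha_-)$.

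In case (2), $2A(x)\sim\E[\z^2;|\z|\le x]$, so $A$ is slowly varying, and $W$ is uniform. By \eqref{eq:quad}, for $t\in(0,1/2)$,
\[
0\le A(M)-M\ell(M)\le A(M)-A(tM)+A(M)\,\p\big(V_M/M\notin[t,1-t]\big).
\]
Letting $M\to\infty$ and then $t\to0$ gives $M\ell(M)\sim A(M)$, which is (2).

In case (3), Karamata's theorem gives $A_\pm(xM)/A(M)\to c_\pm x^{2-\alpha}$, uniformly in $x\in[0,1]$. For $\alpha\in(1,2)$ it also gives $A(M)\sim M^2\p(|\z|>M)/((\alpha-1)(2-\alpha))$, and the stable parameters are related by $c_\pm=\sin(\pi\alpha_\pm)/(\sin\pi\alpha_++\sin\pi\alpha_-)$, see \cite{KP}. By \eqref{eq:quad} and $\sin(\pi x)\,\mathrm B(2-x,x)=\pi(1-x)$,
\[
\frac{M\ell(M)}{A(M)}\longrightarrow c_-\E W^{2-\alpha}+c_+\E(1-W)^{2-\alpha}=\frac{\pi(2-\alpha)}{\mathrm B(\alpha_+,\alpha_-)(\sin\pi\alpha_++\sin\pi\alpha_-)} .
\]
This is the stated formula.

For $\alpha=1$, the function $m:=m_++m_-$ is slowly varying, and $A(M)/M\sim m(M)\sim\E[|\z|;|\z|>M]$. By \eqref{eq:quad},
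\[
\ell(M)/m(M)=c_-\E[V_M/M]+c_+\E[1-V_M/M]+o(1)\le\max(c_+,c_-)+o(1).
\]
Conversely, $\ell(M)\ge m_\pm(M)$ by Lemma~\ref{lem:ell}, and $m_\pm(M)/m(M)\to c_\pm$.

\subsection{Stable disorder}
By Theorem~\ref{th:main}, part (4) will follow if we find $d>0$ and $d'\in\R$ such that
\begin{equation}\label{eq:stable}
\ell(M)=M^{1-\alpha}\big(d-d'/M+o(1/M)\big).
\end{equation}

We first look at $f_-^M$ near the origin. By \eqref{eq:SB}, scaling and a Riemann sum,
\[
-\log\big(1-\E e^{-tH_+}\big)=\sum_{n\ge1}\frac1n\E\big[e^{-tn^{1/\alpha}\z};\z>0\big]=-\alpha_+\log t+\text{const}+o(1)\qquad(t\downarrow0).
\]
By Karamata's Tauberian theorem, $U_+(y)/y^{\alpha_+}$ has a positive limit. Since $\zeta$ has a density, strict and weak inequalities need not be distinguished. Apply \eqref{eq:hard} and \eqref{eq:qpos} to $-\z$, and use \eqref{eq:super} and $f_-^M=\U_+D_+f_-^M$. For $t\in(0,1)$ this gives
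\[
1-f_-^M(tM)\le\frac{f_-^M(y)}{p_-(M)U_+(y)}\le\frac1{f_-^M((1-t)M)},\qquad0\le y\le tM .
\]
Let $M\to\infty$ and then $t\to0$. The choice $y=tM$ shows that $M^{\alpha_+}p_-(M)$ converges, because $\p(W\le t)/t^{\alpha_+}$ does. Keeping $y$ fixed then shows that $M^{\alpha_+}f_-^M(y)$ converges. By \eqref{eq:mart} it is at most $CU_+(y)$.

Now extend $S$ to a stable process $(S_t)_{t\ge0}$, with generator $\cG$ and L\'evy density $d_\pm|x|^{-1-\alpha}$ on $\pm x>0$. Let $\phi$ be the $\mathrm{Beta}(\alpha_-,\alpha_+)$ distribution function and $\Phi(x):=\int_{-\infty}^x\phi$. Since $c_\pm>0$, we have $\alpha_\pm\in(\alpha-1,1)$. So $\phi$ is H\"older of order larger than $\alpha-1$. It follows that $\cG\Phi$ is bounded and continuous and, by mollification, that Dynkin's formula applies to $\Phi$.

Being an exit probability, $\phi$ is harmonic in $(0,1)$. Hence $\cG\Phi$ is a constant $d$ on $[0,1]$. For $y>0$,
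\[
(\cG\Phi)'(-y)=\frac{d_+}\alpha\int(x+y)^{-\alpha}\,\dd\phi(x)=\frac{d_+}\alpha\,y^{-\alpha_+}(1+y)^{-\alpha_-},
\]
and a symmetric formula holds to the right of $1$.

The function $\Phi_M:=M\Phi(\cdot/M)$ satisfies $\Phi_M(x)-\Phi_M(\min(M,x^+))=(x-M)^+$. Let $\mathtt t$ be uniform on $[0,1]$, with $V_M$, $S$ and $\mathtt t$ independent. By stationarity and Dynkin's formula,
\[
\ell(M)=\E[\Phi_M(V_M+S_1)-\Phi_M(V_M)]=M^{1-\alpha}\,\E\,\cG\Phi\Big(\frac{V_M+S_{\mathtt t}}M\Big)=M^{1-\alpha}\Big(d-\frac{I_\lar+I_\rar}M\Big),
\]
where
\[
I_\lar:=\frac{d_+}\alpha\int_0^\infty y^{-\alpha_+}\Big(1+\frac yM\Big)^{-\alpha_-}\E\big[M^{\alpha_+}f_-^M(-y-S_{\mathtt t})\big]\,\dd y
\]
and $I_\rar$ is its mirror. We have $\E U_+(-y-S_{\mathtt t})\le C(1+y)^{\alpha_+-\alpha}$, and $\alpha_+<1<\alpha$. So $I_\lar$ has a finite limit by dominated convergence, and so does $I_\rar$. Finally $d>0$ by part (3). This proves \eqref{eq:stable}. \qed

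\appendix
\section{Theorem~\ref{th:old} as a consequence of Theorem~\ref{th:main}}\label{app}

\begin{proposition}
Let $\zeta$ be spread out and $\z\in\bbL^\xi$ with $\xi\ge3$. Put $\varkappa_\pm:=\E[H_\pm^2]/(2\E H_\pm)$. Then \eqref{eq:old} holds with error $O(\gG^{1-\xi})$, with $\kappa_1=\E[\z^2]/4$ and $\kappa_2=(\varkappa_++\varkappa_--\s)/2$. The error is exponentially small if $|\z|$ has an exponential moment.
\end{proposition}

\begin{proof}
The laws of $H_\pm$ are spread out and have $\xi-1\ge2$ moments. The renewal expansion of Rogozin and Stone, as stated in \cite[Lemma 4.4]{CGGH}, gives $\E[H_\pm]\,U_\pm(y)=y+\varkappa_\pm+O(y^{3-\xi})$, with an exponentially small error in the exponential case.

Use \eqref{eq:assoc} with $F=f_-^M$. Then $\sigma_\rar$ is carried by $[M,\infty)$ and $B=q\ind_{[0,\infty)}$, so $c_0\E H_+=c_0\int B=\int\sigma_\rar(y)U_-(y)\,\dd y$. The factorization gives $c_0\E H_+\E H_-=\E[\z^2]/2$. Hence each of the three quantities
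\[
\E[H_-]\int\sigma_\rar(y)U_-(y)\,\dd y,\qquad\E[H_+]\int\sigma_\lar(y)U_+(M-y)\,\dd y,\qquad\int y\,(\sigma_\rar-\sigma_\lar)(y)\,\dd y
\]
equals $\E[\z^2]/2$. For the second this is the mirror symmetry, and the third is $\E[(V_M+\z)^2-V_M^2]/2$. Adding the first two and subtracting the third,
\[
\E[\z^2]/2=\ell(M)\big(M+\varkappa_++\varkappa_-+O(M^{3-\xi})\big),
\]
again with an exponentially small error in the exponential case. It remains to take $M=2\gG-\s+r(\gG)$ and to apply Theorem~\ref{th:main}.
\end{proof}

\end{document}
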